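\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{re}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\rs}{\rho_s}
\newcommand{\ri}{\rho_\infty}
\newcommand{\rt}{\tilde\rho}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of global existence for three-dimensional compressible
isentropic flows with large potential forces and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Li, Zhang and Zhao showed that the isentropic compressible Navier--Stokes
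equations in $\R^3$, with an arbitrarily large potential force, have a unique
global classical solution for data of small energy, which may contain vacuum
and have large oscillations. We give a short proof of their theorem, including
the regularity and the convergence to the steady state. It rests on a level-set
estimate that bounds $\|\na u\|_{L^p}$, $2\le p\le6$, by $\|\na u\|_{L^2}$ and
the acceleration, with no pressure term. As a result, existence needs neither
a modified effective flux nor a space-time estimate of the density, and the
upper bound of the density is the only a priori hypothesis. We also recover
their theorem on weak solutions.

\section{Introduction}

A viscous isentropic gas that fills $\R^3$ and is driven by the force $\na f$,
$f=f(x)$, obeys
\begin{equation}\label{ns}
\rho_t+\dv(\rho u)=0,\qquad
(\rho u)_t+\dv(\rho u\otimes u)+\na P(\rho)=Lu+\rho\na f .
\end{equation}
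Here $\rho\ge0$ is the density, $u$ is the velocity, $P(\rho)=A\rho^\gamma$
with $A>0$, $\gamma>1$, and $L=\mu\Delta+(\mu+\lambda)\na\dv$ with $\mu>0$,
$2\mu+3\lambda\ge0$. Given $\ri>0$, we prescribe
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad
(\rho,u)\to(\ri,0)\quad\text{as }|x|\to\infty .
\end{equation}

For $f=0$, Matsumura and Nishida \cite{MN} constructed global smooth solutions
near a constant state, and Hoff \cite{Ho} treated small discontinuous data.
Weak solutions for large data are due to Lions \cite{Li} and Feireisl,
Novotn\'y and Petzeltov\'a \cite{FNP}. Local strong solutions with vacuum were
studied by Cho, Choe and Kim \cite{CCK}. Huang, Li and Xin \cite{HLX12}
obtained global classical solutions of small energy with vacuum and large
oscillations. Recently Wen \cite{We} and Xu and Zhong \cite{XZ} obtained global
strong solutions, still for $f=0$, under scaling-invariant smallness conditions.

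Large potential forces were treated away from vacuum by Matsumura and Yamagata
\cite{MY} and Li and Matsumura \cite{LM}. Li, Zhang and Zhao \cite{LZZ} allowed
both large forces and vacuum. Cai, Huang and Shi \cite{CHS} adapted their scheme
to bounded domains, and Cheung and Suen \cite{CS} studied weak solutions for
more general pressures. The aim of this paper is a simpler proof of the
results of \cite{LZZ}.

We first fix the notation. Function spaces and unmarked integrals are taken over
$\R^3$, and $\|\cdot\|_p$ is the norm of $L^p$. We write
$\dot w=w_t+u\cdot\na w$, $\sigma(t)=\min\{1,t\}$, $\nu=2\mu+\lambda$, and
\[
\B(v,w)=\int\bigl(\mu\na v:\na w+(\mu+\lambda)\dv v\,\dv w\bigr),
\qquad\text{so that}\quad \B(w,w)\ge\mu\|\na w\|_2^2 .
\]

The steady state $(\rs,0)$ is determined by $\na P(\rs)=\rs\na f$ and
$\rs\to\ri$ at infinity. As in \cite{LZZ}, we assume
\begin{equation}\label{f}
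f\in H^2,\qquad \inf f>-\tfrac{A\gamma}{\gamma-1}\ri^{\gamma-1}.
\end{equation}
Then $\rs=(\ri^{\gamma-1}+\frac{\gamma-1}{A\gamma}f)^{1/(\gamma-1)}$ satisfies
$\rs-\ri\in H^2$ and $0<\inf\rs\le\bar\rho:=\sup\rs<\infty$. The potential
energy density and the initial energy are
\[
G(\rho)=\int_{\rs}^\rho\!\int_{\rs}^s\frac{P'(\xi)}{\xi}\,d\xi\,ds
=\frac{P(\rho)-P(\rs)-P'(\rs)(\rho-\rs)}{\gamma-1},\qquad
C_0=\int\Bigl(\tfrac12\rho_0|u_0|^2+G(\rho_0)\Bigr).
\]
Given $M>0$ and $\rt\ge\bar\rho+1$, we consider data with
\begin{equation}\label{low}
\rho_0-\ri\in L^2,\qquad 0\le\rho_0\le\rt,\qquad u_0\in H^1,\qquad
\|\na u_0\|_2^2\le M .
\end{equation}

\begin{thm}\label{T1}
Assume \eqref{f} and \eqref{low}. Suppose also that, for some $q\in(3,6)$ and
$g\in L^2$,
\begin{equation}\label{high}
f,\ \rho_0-\ri\in H^2\cap W^{2,q},\qquad u_0\in H^2,\qquad
-Lu_0+\na P(\rho_0)=\sqrt{\rho_0}\,g .
\end{equation}
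There is $\varepsilon>0$, depending only on
$\mu,\lambda,A,\gamma,\ri,\rt,M,\inf f$ and $\|f\|_{H^2}$, such that if
$C_0\le\varepsilon$, then \eqref{ns}--\eqref{data} has a unique global
classical solution such that, for all $0<\tau<T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho-\ri,\ P(\rho)-P(\ri)\in C([0,T];H^2\cap W^{2,q}),\\
u\in C([0,T];H^2)\cap L^\infty(\tau,T;H^3\cap W^{3,q}),\\
u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{cases}
\end{equation}
It satisfies $0\le\rho\le2\rt$ on $\R^3\times[0,\infty)$ and
\begin{equation}\label{decay}
\lim_{t\to\infty}\bigl(\|\rho-\rs\|_p+\|\na u\|_r\bigr)=0
\qquad(2<p<\infty,\ \ 2\le r<6).
\end{equation}
\end{thm}

\begin{re}
This is \cite[Theorem 1.1]{LZZ}, without its hypothesis
$P(\rho_0)-P(\ri)\in H^2\cap W^{2,q}$, which Lemma \ref{sqrt} shows to be
automatic. By Sobolev embedding and interpolation, \eqref{class} makes every
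derivative in \eqref{ns} continuous for $t>0$.
\end{re}

The same estimates cover discontinuous data, as in \cite[Theorem 1.2]{LZZ}.

\begin{defn}
A weak solution is a pair with
$\rho-\ri\in L^\infty_{\rm loc}([0,\infty);L^2\cap L^\infty)$ and
$u\in L^\infty_{\rm loc}([0,\infty);H^1)$ that solves \eqref{ns} in
distributions, with initial values $(\rho_0,\rho_0u_0)$ for $(\rho,\rho u)$.
\end{defn}

\begin{thm}\label{T2}
Assume \eqref{f}, \eqref{low} and $C_0\le\varepsilon$, with $\varepsilon$ as
above. Then there is a global weak solution with $0\le\rho\le2\rt$,
\[
\rho-\ri\in C([0,\infty);L^2),\qquad \rho u\in C([0,\infty);H^{-1}),\qquad
\na u\in L^2(0,\infty;L^2),
\]
and $\|\rho-\rs\|_p+\|u\|_p+\|u\|_\infty\to0$ as $t\to\infty$ for $2<p<\infty$.
\end{thm}

We now explain the simplification. Hoff's two energy estimates \cite{Ho} contain
$\|\na u\|_3^3$ and $\|\na u\|_4^4$. The usual elliptic bound for these norms
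involves $P(\rho)-P(\rs)$, whose time integrability is not given by the energy.
In \cite{LZZ} this is overcome by a space-time $L^4$ estimate for $\rho-\rs$.
That estimate needs a modified effective flux and the smallness of Hoff's
functionals, so three functionals and the density are bootstrapped together.

Instead, we use only that the pressure and the force make a \emph{bounded}
contribution to $\dv u$ and $\curl u$. Where $\dv u$ and $\curl u$ are large,
this contribution can be absorbed. Where they are not, their $p$-th powers are
controlled by their squares. Hence, when the density is bounded,
\begin{equation}\label{keyintro}
\|\na u\|_p^p\le C\|\na u\|_2^2
+C\|\na u\|_2^{(6-p)/2}\|\sqrt\rho\,\dot u\|_2^{3(p-2)/2}\qquad(2\le p\le6).
\end{equation}
Hoff's estimates then close one after the other, for all time, without being
small. Both come from a single equation for $\dot u$. One further estimate for
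that equation, which involves only first derivatives of $\rho$, gives all the
remaining time regularity. Finally, mollification by the heat kernel removes
the vacuum and preserves the compatibility condition in one step.

Several ingredients are borrowed. The effective flux and the use of the operator
$\partial_t+\dv(u\,\cdot)$ come from \cite{Ho,Li}. Splitting $\na u$ into a
pressure part and a smoother part is also familiar \cite{Ho,De,SWZ}, although we
have not seen the level-set step leading to \eqref{keyintro}. The density is
bounded along particle paths as in \cite{Zl,HLX12}, with an interpolation for the
flux that also occurs in \cite{DM}. Lemma \ref{grad} follows \cite{HLX11,HLX12}.
The identity \eqref{steady} comes from \cite{HLX06,LM,LZZ}, and we need it only
for the large-time behavior. The uniqueness and weak compactness arguments are
the usual ones \cite{CCK,Li,FNP}. No estimate from \cite{LZZ} and no existence
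theorem with vacuum is assumed.

Section 2 contains the auxiliary facts. Sections 3 and 4 give the
time-independent and the higher-order estimates, and Section 5 proves the theorems.

\section{Auxiliary lemmas}

We use the Sobolev and Gagliardo--Nirenberg inequalities freely, in particular
$\|w\|_6\le C\|\na w\|_2$ and, for $w\in H^1$ and $q>3$,
\begin{equation}\label{gn}
\|w\|_\infty\le C\|w\|_2^{1/4}\|\na w\|_6^{3/4},\qquad
\|w\|_\infty\le C(\|\na w\|_2+\|\na w\|_q).
\end{equation}
The Riesz potential $Ih=|x|^{-2}*|h|$ satisfies
\begin{equation}\label{riesz}
|\na\Delta^{-1}h|\le C\,Ih,\qquad \|Ih\|_6\le C\|h\|_2,\qquad
\|Ih\|_\infty\le C(\|h\|_2+\|h\|_6).
\end{equation}
The second bound is the Hardy--Littlewood--Sobolev inequality, and the third
follows by splitting the kernel at $|x|=1$. The operator $\na^2\Delta^{-1}$ is
bounded on $L^p$ for $1<p<\infty$ \cite{St}, which gives, for $w\in H^2$,
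\begin{equation}\label{cz}
\|\na w\|_p\le C(\|\dv w\|_p+\|\curl w\|_p),\qquad \|\na^2w\|_p\le C\|Lw\|_p .
\end{equation}
We also need the Beale--Kato--Majda inequality \cite{BKM,HLX11}: for
$w\in H^2\cap W^{2,6}$,
\begin{equation}\label{bkm}
\|\na w\|_\infty\le C(\|\dv w\|_\infty+\|\curl w\|_\infty)
\log(e+\|\na^2w\|_6)+C\|\na w\|_2+C .
\end{equation}

The next lemma is standard transport theory \cite{DL,Li}. Equations are
understood in distributions.

\begin{lem}\label{transport}
{\rm(a)} If $u\in L^1(0,T;W^{1,\infty})$, $1<r<\infty$,
$\phi\in L^\infty(0,T;L^r)$ and $\dot\phi\in L^1(0,T;L^r)$, then
$\phi\in C([0,T];L^r)$.

{\rm(b)} Let $u\in L^2(0,T;H^1)$, and let $\rho\ge0$ be a bounded solution of
$\rho_t+\dv(\rho u)=0$ with $\rho-\ri\in L^\infty(0,T;L^2)$. Then
$\rho-\ri\in C([0,T];L^2)$ and
$(\rho\log\rho)_t+\dv(u\rho\log\rho)+\rho\dv u=0$.
\end{lem}

The following lemma spares us separate estimates for the pressure. Its first
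inequality is due to Lions and Villani \cite{LV}. Quotients are set to zero on
$\{\rho=0\}$, where $\na\rho=0$ a.e.

\begin{lem}\label{sqrt}
Let $2\le r<\infty$ and $R>0$. If $0\le\rho\le R$ and $\rho-\ri\in W^{2,r}$, then
\[
\bigl\||\na\rho|^2/\rho\bigr\|_r\le C\|\na^2\rho\|_r,\qquad
\|\na^2P(\rho)\|_r\le C\|\na^2\rho\|_r ,
\]
and $P(\rho)-P(\ri)\in W^{2,r}$ depends continuously on such $\rho$. If $r=2$,
then also $\|\rho^{-1/2}\na P(\rho)\|_2\le C\|\rho-\ri\|_{H^2}$.
Here $C=C(r,R,A,\gamma,\ri)$.
\end{lem}

\begin{proof}
Let $\phi=\rho+\delta$ with $\delta>0$. The integral
$J=\int|\partial_i\phi|^{2r}\phi^{-r}$ is finite, since $W^{1,r}\subset L^{2r}$.
Integration by parts and H\"older's inequality give
\[
J=\frac{2r-1}{r-1}\int\phi^{1-r}|\partial_i\phi|^{2r-2}\partial_i^2\phi
\le\frac{2r-1}{r-1}J^{1-1/r}\|\partial_i^2\rho\|_r .
\]
The first inequality follows as $\delta\to0$. Next,
\[
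\na^2P(\rho+\delta)=P'(\rho+\delta)\na^2\rho
+\rho P''(\rho+\delta)\,\frac{\na\rho\otimes\na\rho}{\rho}.
\]
As $\delta\to0$, the functions $P'(s+\delta)$ and $sP''(s+\delta)$ converge
uniformly on $[0,R]$, to $P'(s)$ and $(\gamma-1)P'(s)$. This proves the second
inequality. It also shows that the continuous maps
$\rho\mapsto\na^2P(\rho+\delta)\in L^r$ converge to $\rho\mapsto\na^2P(\rho)$
uniformly on bounded sets, so the limit is continuous. The derivatives of lower
order are continuous because $P\in C^1$ and $W^{2,r}\subset L^\infty$. Finally,
$|\na P(\rho)|\le C|\na\rho|$ and
\[
\ri\int|\na\rho|^2/\rho\le\|\na\rho\|_2^2
+\|\rho-\ri\|_2\bigl\||\na\rho|^2/\rho\bigr\|_2 .\qedhere
\]
\end{proof}

We close with local existence away from vacuum. A solution on $[0,T]$ is called
\emph{smooth} if $f\in H^7$, $\inf\rho>0$, $(\rho-\ri,u)\in C([0,T];H^6)$ and
$u\in L^2(0,T;H^7)$. This regularity justifies all computations in Sections 3
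and 4.

\begin{lem}\label{local}
If $f\in H^7$, $(\rho_0-\ri,u_0)\in H^6$ and $\inf\rho_0>0$, there is a unique
smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$\|1/\rho\|_\infty+\|\rho\|_{W^{1,\infty}}+\|u\|_{W^{2,\infty}}$ is unbounded
on $[0,T^*)$.
\end{lem}

\begin{proof}
The classical local theory \cite{VH,MN,Ka} gives a unique smooth solution for a
time that depends only on $f$, a lower bound for $\rho_0$ and an upper bound for
$N(0)$, where $N^2=\|\rho-\ri\|_{H^6}^2+\|u\|_{H^6}^2$. Suppose that the three
norms in the statement stay bounded. Divide the momentum equation by $\rho$ and
perform the $H^6$ energy estimate. For $|\alpha|\le6$, Moser's inequalities
\cite[Proposition 2.1]{Ma} bound $[\partial^\alpha,\rho^{-1}]Lu$ and
$\partial^\alpha(\rho\dv u)$ in $L^2$ by $C(N+\|\na u\|_{H^6})$, and they bound
the transport commutators by $CN$. Integrating by parts once in the viscous,
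pressure and transport terms, we get
\[
(N^2)'+c\|\na u\|_{H^6}^2\le C(1+N^2)+CN\|\na u\|_{H^6},\qquad c>0.
\]
So $N$ is bounded on bounded intervals, and the solution extends past any
finite $T^*$.
\end{proof}

\section{Time-independent a priori estimates}

In this section $(\rho,u)$ is a smooth solution on $[0,T]$, \eqref{f} and
\eqref{low} hold, $C_0\le1$, and
\begin{equation}\label{hyp}
\rho\le2\rt\quad\text{on }\R^3\times[0,T].
\end{equation}
Constants depend only on $\mu,\lambda,A,\gamma,\ri,\rt,M$, a lower bound for $f$
allowed by \eqref{f}, and an upper bound for $\|f\|_{H^2}$. They do not depend on
$T$ or $\inf\rho_0$, and ``$C_0$ is small'' means smaller than such a constant.
We set
\begin{gather*}
a=\rho-\rs,\qquad \Pi=P(\rho)-P(\rs),\qquad F=\nu\dv u-\Pi,\qquad
\omega=\curl u,\\
E=\|\na u\|_2^2,\qquad y=\|\sqrt\rho\,\dot u\|_2^2,\qquad
z=(1+\|\na\dot u\|_2^2)^{1/2},\qquad \psi=E+\|a\|_6^6 .
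\end{gather*}

\begin{pro}\label{main}
There is $\varepsilon_0\in(0,1]$ such that $C_0\le\varepsilon_0$ and \eqref{hyp}
imply $\rho\le\frac32\rt$ on $\R^3\times[0,T]$, together with all the estimates
of Lemmas \ref{energy}--\ref{long}.
\end{pro}

This follows from the five lemmas below, with $\varepsilon_0$ the least of the
thresholds they require. Since $\rs$ is bounded away from zero, \eqref{hyp} gives
\begin{equation}\label{equiv}
C^{-1}a^2\le G(\rho)\le Ca^2,\qquad C^{-1}|a|\le|\Pi|\le C|a|\le C .
\end{equation}
Also $\|\na\rs\|_r+\|\na f\|_r\le C$ for $2\le r\le6$. The momentum equation can
be written in the two forms
\begin{equation}\label{mom}
Lu-\na\Pi=\na F-\mu\curl\omega=\rho\dot u-a\na f .
\end{equation}

\begin{lem}\label{energy}
For every $w\in H^1$,
\begin{gather}
\sup_{[0,T]}\bigl(\|\sqrt\rho\,u\|_2^2+\|a\|_2^2\bigr)+\int_0^TE\,dt\le CC_0,
\label{en}\\
\|w\|_{H^1}\le C(\|\sqrt\rho\,w\|_2+\|\na w\|_2).\label{poinc}
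\end{gather}
\end{lem}

\begin{proof}
We have $\na P(\rho)-\rho\na f=\rho\na(\partial_\rho G)$ and
$\int\rho u\cdot\na(\partial_\rho G)=\frac{d}{dt}\int G$. Testing the momentum
equation with $u$ therefore gives
$\frac{d}{dt}\int(\frac12\rho|u|^2+G)+\B(u,u)=0$, and \eqref{en} follows. In
particular $\|a\|_r\le C$ for $2\le r\le\infty$. Then
$\|\rs w\|_2\le\|\rho w\|_2+\|a\|_3\|w\|_6$ gives \eqref{poinc}.
\end{proof}

The next lemma is the key to the whole proof.

\begin{lem}\label{key}
For $2\le p\le6$,
\begin{gather}
\|\na u\|_p^p\le CE+CE^{(6-p)/4}y^{3(p-2)/4},\label{K}\\
\|\na F\|_p\le C(1+\|\rho\dot u\|_p),\qquad
\|\dv u\|_\infty+\|\omega\|_\infty\le C(1+\|\rho\dot u\|_2+\|\rho\dot u\|_6).
\label{flux}
\end{gather}
\end{lem}

\begin{proof}
Let $h=\rho\dot u-a\na f$. By \eqref{mom}, $F=\Delta^{-1}\dv h$ and
$\mu\omega=\Delta^{-1}\curl h$. This gives the bound for $\na F$. The function
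$\Pi$ is bounded, and by \eqref{riesz} so is $I(a\na f)$. Hence, pointwise,
\[
\phi:=|\dv u|+|\omega|\le C_1+C_1I(\rho\dot u),
\]
which gives the rest of \eqref{flux}. On the set $S=\{\phi>2C_1\}$ we have
$\phi\le2C_1I(\rho\dot u)$, so $\int_S\phi^6\le Cy^3$ by \eqref{riesz}. Outside
$S$ we have $\phi^p\le C\phi^2$. By H\"older's inequality on $S$,
\[
\int\phi^p\le C\int\phi^2
+\Bigl(\int\phi^2\Bigr)^{(6-p)/4}\Bigl(\int_S\phi^6\Bigr)^{(p-2)/4},
\]
and \eqref{cz} gives \eqref{K}.
\end{proof}

We next derive the equation for $\dot u$. The momentum equation reads
$\rho\dot u^i=\partial_j\mathbb T_{ij}+\rho\partial_if$, where
$\mathbb T_{ij}=\mu\partial_ju^i+((\mu+\lambda)\dv u-P)\delta_{ij}$. The operator
$w\mapsto w_t+\dv(uw)$ sends $\rho w$ to $\rho\dot w$, and it sends
$\partial_j\mathbb T_{ij}$ to
$\partial_j(\dot{\mathbb T}_{ij}+\mathbb T_{ij}\dv u-\mathbb T_{ik}\partial_ku^j)$.
The material derivative of $\partial_ju^i$ is
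$\partial_j\dot u^i-\partial_ju^k\partial_ku^i$, and $\dot P=-\gamma P\dv u$.
Applying the operator, we therefore get
\begin{equation}\label{acc}
\rho\ddot u-L\dot u=\cR:=\dv\mathbb Q+\rho(u\cdot\na)\na f,\qquad
\mathbb Q=Q_1(\na u,\na u)+P\,Q_2(\na u),
\end{equation}
where $Q_1$ is bilinear and $Q_2$ is linear, both with constant coefficients.
For $\varphi\in H^1$, writing $\rho=a+\rs$ gives
\[
\int\rho u^k\partial_k\partial_jf\,\varphi^j
=\int a\,u^k\partial_k\partial_jf\,\varphi^j
-\int\partial_jf\,\partial_k(\rs u^k\varphi^j).
\]
Both terms are at most $C\|\na u\|_2\|\na\varphi\|_2$ in absolute value, because
$\|a\|_6$, $\|\na^2f\|_2$, $\|\na f\|_3$ and $\|\na\rs\|_3$ are bounded. Thus
\begin{equation}\label{R}
\Bigl|\int\cR\cdot\varphi\Bigr|\le C\int|\na u|^2|\na\varphi|
+C\|\na u\|_2\|\na\varphi\|_2 .
\end{equation}

\begin{lem}\label{hoff}
If $C_0$ is small, then
\begin{gather}
\sup_{[0,T]}\bigl(\|u\|_{H^1}^2+\sigma y\bigr)
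+\int_0^T\bigl(E+y+\sigma\|\na\dot u\|_2^2\bigr)dt\le C,\label{H1}\\
\sup_{[0,T]}y+\int_0^T\|\na\dot u\|_2^2\,dt\le C(1+y(0)).\label{H2}
\end{gather}
\end{lem}

\begin{proof}
Test \eqref{acc} with $u$. We have
$\int\rho\ddot u\cdot u=\frac d{dt}\int\rho\dot u\cdot u-y$ and, after
integrating the transport term by parts,
\begin{equation}\label{comm}
\Bigl|\B(\dot u,u)-\tfrac12\tfrac d{dt}\B(u,u)\Bigr|
=|\B(u\cdot\na u,u)|\le C\|\na u\|_3^3 .
\end{equation}
Put $Y=-\int\rho\dot u\cdot u-\frac12\B(u,u)$. By \eqref{R}, \eqref{K} and
Young's inequality,
\[
Y'+y\le C(E+\|\na u\|_3^3)\le C(E+E^{3/4}y^{3/4})\le\tfrac12y+C(E+E^3).
\]
By \eqref{mom}, $Y=\frac12\B(u,u)-\int\Pi\dv u-\int a\,u\cdot\na f$. The last two
terms are bounded by $C\|a\|_2E^{1/2}$, so $\frac\mu4E-C\le Y\le CE+C$.
Integrating and using \eqref{en}, we find constants $K\ge M$ and $C_2$ with
\[
E(t)+\int_0^ty\,ds\le K+C_2C_0\sup_{[0,t]}E^2 .
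\]
If $4C_2KC_0<1$, the right side is less than $2K$ as long as $E\le2K$. Since
$E(0)\le K$, continuity gives $E(t)+\int_0^ty\le2K$ on $[0,T]$. Then
\eqref{poinc} bounds $\|u\|_{H^1}$.

Now test \eqref{acc} with $\dot u$. By \eqref{R} and \eqref{K},
\[
y'+\mu\|\na\dot u\|_2^2\le C(E+\|\na u\|_4^4)\le C(E+E^{1/2}y^{3/2})
\le C(E+y)(1+y).
\]
Multiplying by $\sigma$ gives also
$(\sigma y)'+\mu\sigma\|\na\dot u\|_2^2\le C(E+y)(1+\sigma y)$. Since
$\int_0^T(E+y)\le C$, Gronwall's inequality yields \eqref{H2} and the rest of
\eqref{H1}.
\end{proof}

\begin{lem}\label{dens}
If $C_0$ is small, then $\rho\le\frac32\rt$ on $\R^3\times[0,T]$.
\end{lem}

\begin{proof}
By \eqref{gn} and \eqref{flux}, $\|F\|_\infty\le C\|F\|_2^{1/4}z^{3/4}$. Let
$J\subset[0,T]$ be an interval of length at most $1$. Then
$\int_J\|F\|_2^2\le CC_0$ by \eqref{en}, and $\int_J\sigma z^2\le C$ by
\eqref{H1}. Hence
\[
\int_J\|F\|_\infty\,dt\le C\Bigl(\int_J\|F\|_2^2\Bigr)^{1/8}
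\Bigl(\int_J\sigma z^2\Bigr)^{3/8}\Bigl(\int_J\sigma^{-3/4}\Bigr)^{1/2}
\le C_3C_0^{1/8}.
\]
Along a particle path, $\nu\frac d{dt}\log\rho=-\Pi-F$. Suppose that $\rho>\rt$
at time $t_2$ on this path, and let $t_1\ge0$ be the last earlier time at which
$\rho=\rt$. On $[t_1,t_2]$ we have $\Pi\ge\kappa:=P(\rt)-P(\rt-1)>0$. Therefore
\[
\nu\log\frac{\rho(t_2)}{\rt}\le-\kappa(t_2-t_1)+C_3C_0^{1/8}(t_2-t_1+1)
\le\nu\log\tfrac32 ,
\]
provided $C_3C_0^{1/8}\le\min\{\kappa,\nu\log\frac32\}$.
\end{proof}

The last lemma is used only for the large-time behavior.

\begin{lem}\label{long}
If $C_0$ is small and $T>1$, then
$\displaystyle\sup_{[1,T]}\|\na u\|_6+\int_1^T(\psi+|\psi'|)\,dt\le C$.
\end{lem}

\begin{proof}
For $t\ge1$, $E$ and $y$ are bounded by \eqref{H1}, so \eqref{K} gives
\begin{equation}\label{L36}
\|\na u\|_3^3+\|\na u\|_6^6\le C(E+y)\le C .
\end{equation}
Write $Lu=\dv\mathbb S$ with $|\mathbb S|\le C|\na u|$. From \eqref{mom},
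$\rs\na f=P'(\rs)\na\rs$ and $\Pi-P'(\rs)a=(\gamma-1)G$ we obtain
\begin{equation}\label{steady}
\na(\Pi/\rs)=\dv(\mathbb S/\rs)-\mathbb S\na\rs^{-1}-\rho\dot u/\rs
+(\gamma-1)G\na\rs^{-1}.
\end{equation}
Apply $\Delta^{-1}\dv$, estimating $\mathbb S/\rs$ in $L^6$ and the other three
terms in $L^2$. By \eqref{equiv} and \eqref{riesz},
\[
\|a\|_6\le C\bigl(\|\na u\|_6+\|\na u\|_6\|\na\rs\|_3+y^{1/2}
+\|a\|_6^2\|\na\rs\|_6\bigr).
\]
Since $\|a\|_6^6\le CC_0$, the last term can be absorbed. Thus $\psi\le C(E+y)$
for $t\ge1$. Next, $\dot a=-\rho\dv u-u\cdot\na\rs$ and $|a|\le C$ give
\[
\Bigl|\frac d{dt}\int a^6\Bigr|\le C\int|a|^3(|\na u|+|u||\na\rs|)
\le C\|a\|_6^3E^{1/2}\le C\psi .
\]
As in \eqref{comm}, $|E'|\le E+\|\na\dot u\|_2^2+C\|\na u\|_3^3$. Hence
$\psi+|\psi'|\le C(E+y+\|\na\dot u\|_2^2)$ for $t\ge1$, and \eqref{H1} applies.
\end{proof}

\section{Time-dependent higher-order estimates}

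We keep the assumptions of Section 3, with $C_0\le\varepsilon_0$. Constants may
now also depend on $q$ and on upper bounds for $T$, $y(0)$,
$\|\rho_0-\ri\|_{H^2\cap W^{2,q}}$ and $\|f\|_{W^{2,q}}$. They are still
independent of $\inf\rho_0$. Write $v=\dot u$. By Lemma \ref{hoff} and
\eqref{poinc},
\begin{equation}\label{start}
\|u\|_{H^1}+y\le C,\qquad \|v\|_{H^1}\le Cz,\qquad \int_0^Tz^2\,dt\le C .
\end{equation}

\begin{lem}\label{grad}
On $[0,T]$,
\[
\|\na\rho\|_{L^2\cap L^6}+\|\rho_t\|_{L^2\cap L^6}+\|u\|_{H^2}\le C,\qquad
\|\na^2u\|_6+\|\na u\|_\infty+\|u_t\|_{H^1}\le Cz .
\]
\end{lem}

\begin{proof}
Let $N=e+\|\na\rho\|_2+\|\na\rho\|_6$. Since $Lu=\rho(v-\na f)+\na P$,
\eqref{cz} gives
\begin{equation}\label{ell}
\|\na^2u\|_2\le CN,\qquad \|\na^2u\|_6\le C(z+N).
\end{equation}
By \eqref{flux} and \eqref{bkm},
$\|\na u\|_\infty\le Cz\log(z+N)\le Cz^2\log N$. Differentiating the continuity
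equation in $x$, we get
\[
N'\le C\bigl(\|\na u\|_\infty N+\|\na^2u\|_2+\|\na^2u\|_6\bigr)\le Cz^2N\log N .
\]
So $\log\log N\le C$ by \eqref{start}. The other bounds follow from \eqref{ell},
\eqref{gn}, the continuity equation and $u_t=v-u\cdot\na u$.
\end{proof}

\begin{lem}\label{time}
We have
$\displaystyle\sup_{[0,T]}t\|v\|_{H^2}
+\int_0^T\bigl(t^2\|v_t\|_{H^1}^2+\|\na v\|_q\bigr)dt\le C$.
\end{lem}

\begin{proof}
Equation \eqref{acc} reads
\begin{equation}\label{veq}
\rho v_t+\rho u\cdot\na v-Lv=\cR .
\end{equation}
Testing it with $v_t$ and using \eqref{R} and $\|u\|_3+\|\na u\|_4\le C$, we get
\begin{equation}\label{vt}
\|\sqrt\rho\,v_t\|_2^2\le Cz\|\na v_t\|_2 .
\end{equation}
Now differentiate \eqref{veq} in $t$ and test with $v_t$. Since
$\rho_t=-\dv(\rho u)$,
\[
\frac12\frac d{dt}\|\sqrt\rho\,v_t\|_2^2+\B(v_t,v_t)
=-\int\mathbb Q_t:\na v_t+\int\bigl((\rho u)_t\cdot\na\bigr)(\na f-v)\cdot v_t
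-2\int\rho(u\cdot\na)v_t\cdot v_t .
\]
Lemma \ref{grad} gives $\|(\rho u)_t\|_3\le Cz$ and
\[
\|\mathbb Q_t\|_2\le C(1+\|\na u\|_\infty)\|\na u_t\|_2
+C\|\rho_t\|_3\|\na u\|_6\le Cz^2 .
\]
By these bounds and \eqref{vt}, the right side is at most
$Cz^2\|\na v_t\|_2+Cz^{1/2}\|\na v_t\|_2^{3/2}$. Hence
\[
\frac d{dt}\|\sqrt\rho\,v_t\|_2^2+\mu\|\na v_t\|_2^2\le Cz^4 .
\]
Let $W=t^2\|\sqrt\rho\,v_t\|_2^2+tz^2$, so that $W(0)=0$. Using \eqref{vt} again,
\[
W'+\mu t^2\|\na v_t\|_2^2\le Ct^2z^4+z^2+Ctz\|\na v_t\|_2
\le\tfrac\mu2t^2\|\na v_t\|_2^2+Cz^2(1+W).
\]
Gronwall's inequality gives $W\le C$ and, with \eqref{poinc},
$\int_0^Tt^2\|v_t\|_{H^1}^2\le C$.

By Lemma \ref{grad},
$\|\cR\|_2\le C(1+\|\na u\|_\infty)(\|\na^2u\|_2+\|\na\rho\|_2)
+C\|u\|_\infty\|\na^2f\|_2\le Cz$. So \eqref{veq} and \eqref{cz} give
$t\|v\|_{H^2}\le Ct(\|\sqrt\rho\,v_t\|_2+z)\le C$. Finally, let
$\theta=\frac32-\frac3q$, which is less than $1$. Then
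$\|\na v\|_q\le C\|\na v\|_2^{1-\theta}\|\na^2v\|_2^\theta
\le Cz^{1-\theta}t^{-\theta}$, and
\[
\int_0^Tz^{1-\theta}t^{-\theta}dt\le\Bigl(\int_0^Tz^2dt\Bigr)^{\frac{1-\theta}2}
\Bigl(\int_0^Tt^{-\frac{2\theta}{1+\theta}}dt\Bigr)^{\frac{1+\theta}2}\le C .
\qedhere
\]
\end{proof}

\begin{lem}\label{second}
We have
\begin{gather*}
\sup_{[0,T]}\|\rho-\ri\|_{H^2\cap W^{2,q}}
+\int_0^T\bigl(\|u\|_{H^3}^2+\|\na^3u\|_q\bigr)dt\le C,\\
\sup_{[0,T]}t\bigl(\|u\|_{H^3\cap W^{3,q}}+\|u_t\|_{H^2}\bigr)
+\int_0^Tt^2\|u_{tt}\|_{H^1}^2\,dt\le C .
\end{gather*}
\end{lem}

\begin{proof}
Let $\|\cdot\|_X=\|\cdot\|_2+\|\cdot\|_q$, and recall from \eqref{gn} that
$\|w\|_\infty\le C\|\na w\|_X$. Differentiate $Lu=\rho(v-\na f)+\na P$ in $x$.
By \eqref{cz} and Lemmas \ref{sqrt} and \ref{grad},
\begin{equation}\label{third}
\|\na^3u\|_X\le C(1+\|\na v\|_X+\|\na^2\rho\|_X).
\end{equation}
Differentiating the continuity equation twice gives
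\begin{equation}\label{hess}
|(\partial_t+u\cdot\na)\na^2\rho|
\le C\bigl(|\na u||\na^2\rho|+|\na^2u||\na\rho|+|\na^3u|\bigr).
\end{equation}
Since $\|\na u\|_\infty+\|\na^2u\|_X\le Cz\le C(1+\|\na v\|_X)$, it follows that
\[
\frac d{dt}\|\na^2\rho\|_X\le C(1+\|\na v\|_X)(1+\|\na^2\rho\|_X).
\]
Lemma \ref{time} and Gronwall's inequality bound $\|\na^2\rho\|_X$, and hence
$\|\na\rho\|_\infty$. The differentiated equation for $Lu$ now gives
$\|\na^3u\|_2\le Cz$. The other bounds on spatial derivatives of $u$ follow from
\eqref{third} and Lemma \ref{time}. For the time derivatives, use
$u_t=v-u\cdot\na u$ to get
\[
\|u_t\|_{H^2}\le\|v\|_{H^2}+C\|u\|_{H^2}\|u\|_{H^3},\qquad
\|u_{tt}\|_{H^1}\le\|v_t\|_{H^1}+C\|u\|_{H^2}\|u_t\|_{H^2}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We first obtain global solutions away from vacuum.

\begin{pro}\label{global}
Assume the hypotheses of Lemma \ref{local}, together with \eqref{f}, \eqref{low}
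and $C_0\le\varepsilon_0$. Then $T^*=\infty$ and $\rho\le\frac32\rt$.
\end{pro}

\begin{proof}
Since $\rho_0\le\rt$, Proposition \ref{main} and continuity give
$\rho\le\frac32\rt$ on $[0,T^*)$. Suppose that $T^*<\infty$. Then the bounds of
Section 4 hold uniformly for $T<T^*$. They bound $\int_0^{T^*}\|\dv u\|_\infty$,
and hence $1/\rho$. They also bound
$\|\rho\|_{W^{1,\infty}}+\|u\|_{W^{2,\infty}}$ on $[T^*/2,T^*)$. This contradicts
Lemma \ref{local}.
\end{proof}

\noindent{\bf Approximation and large-time behavior.}
This part is common to both theorems. Assume \eqref{f}, \eqref{low} and
$C_0\le\varepsilon:=\varepsilon_0/2$. Let $j_n$ be the heat kernel at time $1/n$,
and set
\[
\rho_0^n=j_n*\rho_0,\qquad u_0^n=j_n*u_0,\qquad f^n=j_n*f .
\]
The function $\rho_0^n$ is continuous, positive and tends to $\ri$ at infinity,
so $\inf\rho_0^n>0$. Convolution with $j_n$ preserves upper and lower bounds and
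does not increase Sobolev norms. Hence \eqref{f} and \eqref{low} hold with the
same constants. The steady states satisfy $\rs^n\le\bar\rho$ and
$\rs^n-\rs\to0$ in $L^2\cap L^\infty$. Also $\rho_0^n-\rho_0\to0$ and
$u_0^n\to u_0$ in $L^2$. By \eqref{equiv} and dominated convergence, the initial
energies tend to $C_0$. So for large $n$, Proposition \ref{global} gives global
smooth solutions $(\rho^n,u^n)$, and the bounds of Section 3 hold with constants
independent of $n$.

By these bounds, $\rho^n_t$ is bounded in $L^\infty(0,T;H^{-1})$, and
$u^n_t=\dot u^n-u^n\cdot\na u^n$ is bounded in $L^2(\tau,T;L^{3/2}_{\rm loc})$.
The Arzel\`a--Ascoli theorem gives a subsequence such that, for all $0<\tau<T$,
\begin{equation}\label{conv}
\rho^n\to\rho\ \text{ in }C([0,T];H^{-1}_{\rm loc}),\qquad
u^n\to u\ \text{ in }C([\tau,T];L^2_{\rm loc}).
\end{equation}
The limit satisfies $0\le\rho\le2\rt$, $\na u\in L^2(0,\infty;L^2)$,
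$\sup_{t>0}(\|\rho-\rs\|_2+\|u\|_{H^1})\le C$ and $\sup_{t\ge1}\|\na u\|_6\le C$.

By Lemma \ref{long}, the functions $\psi^n$ are bounded in $W^{1,1}(1,\infty)$.
By Helly's theorem, a further subsequence converges at every $t\ge1$ to a
function $\psi^\infty$. This function is integrable and of bounded variation, so
it tends to $0$ at infinity. Weak lower semicontinuity gives
\[
\|\na u(t)\|_2^2+\|\rho(t)-\rs\|_6^6\le\psi^\infty(t)\to0 .
\]
Interpolation with the preceding bounds yields \eqref{decay}. With \eqref{gn}, it
also yields $\|u(t)\|_p\to0$ for $2<p\le\infty$.

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} By \eqref{high} and Lemma \ref{sqrt}, $Lu_0=\sqrt{\rho_0}\,g_1$
with $g_1=\rho_0^{-1/2}\na P(\rho_0)-g\in L^2$. The Cauchy--Schwarz inequality
gives
\[
|Lu_0^n|^2=|j_n*(\sqrt{\rho_0}\,g_1)|^2\le\rho_0^n\;(j_n*|g_1|^2).
\]
Hence, by the momentum equation at $t=0$ and Lemma \ref{sqrt},
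\[
y^n(0)^{1/2}\le\|g_1\|_2+C\|\rho_0-\ri\|_{H^2}+C\|\na f\|_2 .
\]
So the bounds of Section 4 are uniform in $n$. They imply that
$(\rho^n,u^n)\to(\rho,u)$ locally uniformly on $\R^3\times[0,\infty)$. Thus
$(\rho,u)$ solves \eqref{ns}--\eqref{data}. By weak lower semicontinuity it
satisfies the bounds of Lemma \ref{second}, as well as
\[
\rho_t\in L^\infty(0,T;L^2\cap L^6),\qquad u\in L^\infty(0,T;H^2),\qquad
u_t\in L^2(0,T;H^1).
\]

It remains to check the continuity in time in \eqref{class}. Since
$u\in L^2(0,T;H^3)$ and $u_t\in L^2(0,T;H^1)$, we have $u\in C([0,T];H^2)$. The
limit also satisfies \eqref{hess}, whose right side lies in
$L^1(0,T;L^2\cap L^q)$. So $\na^2\rho\in C([0,T];L^2\cap L^q)$ by Lemma
\ref{transport}(a). Together with the bound on $\rho_t$, this gives
$\rho-\ri\in C([0,T];H^2\cap W^{2,q})$. Lemma \ref{sqrt} gives the same for
$P(\rho)-P(\ri)$.

\emph{Uniqueness.} Let $(\hat\rho,\hat u)$, with $\hat\rho\ge0$, be another
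solution in the class \eqref{class} with the same data. Put
$\eta=\hat\rho-\rho$ and $w=\hat u-u$. Then
\begin{gather*}
\eta_t+\dv(\eta u)=-\dv(\hat\rho w),\\
\hat\rho(w_t+\hat u\cdot\na w)-Lw+\na\bigl(P(\hat\rho)-P(\rho)\bigr)
=\eta(\na f-\dot u)-\hat\rho\,w\cdot\na u .
\end{gather*}
Since $\hat\rho-\ri\in C([0,T];H^2)$, we have
$|P(\hat\rho)-P(\rho)|\le C|\eta|$ and $\|\dv(\hat\rho w)\|_2\le C\|\na w\|_2$.
For $t>0$, test the two equations with $\eta$ and $w$, and absorb $\|\na w\|_2$.
The function $Z=\|\eta\|_2^2+\|\sqrt{\hat\rho}\,w\|_2^2$ then satisfies
\[
Z'\le C\bigl(1+\|\na u\|_\infty+\|\dot u\|_3^2\bigr)Z .
\]
The coefficient is integrable on $(0,T)$ for the solution constructed above, and
$Z$ is continuous with $Z(0)=0$. So $Z=0$. The tested momentum equation then
gives $\na w=0$, and hence $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{conv} and the uniform bounds, $u^n\to u$ in
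$L^2_{\rm loc}(\R^3\times[0,\infty))$. So every term of \eqref{ns} passes to the
limit except possibly the pressure, and Lemma \ref{transport}(b) applies to
$(\rho,u)$. For the pressure we use Lions' argument \cite{Li}. Bars denote weak
limits along a subsequence.

By \eqref{flux} and \eqref{H1}, $F^n$ is bounded in $L^2(0,T;H^1)$. So
\eqref{conv} gives $\overline{\rho F}=\rho\overline F$. Since $P$ is increasing,
\[
\nu\bigl(\overline{\rho\dv u}-\rho\dv u\bigr)=\overline{\rho P}-\rho\overline P\ge0 .
\]
Let $d=\overline{\rho\log\rho}-\rho\log\rho$. The function
$s\log s-s^2/(4\rt)$ is convex on $[0,2\rt]$, so
$4\rt\,d\ge\overline{\rho^2}-\rho^2\ge0$. Subtracting the equation of Lemma
\ref{transport}(b) from the limit of the same equation for $\rho^n$, we get
\[
d_t+\dv(du)\le0,\qquad d|_{t=0}=0 .
\]
Both $d$ and $u$ lie in $L^\infty(0,T;L^2)$. Testing with cutoffs $\chi(x/R)$ and
letting $R\to\infty$ therefore gives $d=0$. Hence $\rho^n\to\rho$ strongly in
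$L^2_{\rm loc}$, and $(\rho,u)$ is a weak solution. Lemma \ref{transport}(b)
gives $\rho-\ri\in C([0,\infty);L^2)$. The momentum equation gives
$(\rho u)_t\in L^\infty(0,\infty;H^{-1})$, so $\rho u\in C([0,\infty);H^{-1})$.
The other assertions were proved above.
\end{proof}

\end{document}
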